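# A short proof of the holomorphic anomaly equation for regularized integrals on elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhou proved a holomorphic anomaly equation for regularized integrals of almost-elliptic functions on configuration spaces of an elliptic curve. We give a proof that uses no elliptic function identities, no iterated residues and no induction on the number of points. Every integrand is a sum of logarithmic terms and total derivatives. For a logarithmic term, the equation is differentiation under the integral sign. For a total derivative, it is Stokes' formula. The proof applies to all smooth integrands with holomorphic poles on the diagonals. The same decomposition also gives short proofs of Li and Zhou's formulas relating regularized integrals to $A$-cycle integrals.

## 1. Introduction

### 1.1 Setting

Let $\tau$ lie in the upper half-plane $\mathbb H$, and put
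$$E_\tau=\mathbb C/(\mathbb Z+\tau\mathbb Z),\qquad Y=-\frac{\pi}{\operatorname{Im}\tau}=\frac{2\pi i}{\bar\tau-\tau}.$$
On $E_\tau^n$ write $z_{ab}=z_a-z_b$ and $\partial_j=\partial/\partial z_j$. The real coordinates defined by
$$z_j=u_j+\tau v_j$$
identify every $E_\tau^n$ with the fixed torus $T=(\mathbb R/\mathbb Z)^{2n}$. The diagonals $\Delta_{ab}\subset T$ do not move with $\tau$, and the volume form $\prod_j\frac{i}{2\operatorname{Im}\tau}\,dz_j\wedge d\bar z_j$ becomes $du\,dv$. We use small charts in which each diagonal $\Delta_{ab}$ meeting the chart has the equation $z_{ab}=0$. These are obtained by lifting equal points of $E_\tau$ to equal points of $\mathbb C$.

Let $\mathcal M_n$ be the space of functions on $T\times\mathbb H$ that are smooth except for holomorphic poles along the diagonals. This means that locally they have the form
$$\frac{\phi}{\ell_1\cdots\ell_m},\qquad m\ge0, \tag{1}$$
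where $\phi$ is smooth and each $\ell_k$ is one of the $z_{ab}$, with repetitions allowed.

Call (1) a *fraction* if $\phi$ is supported in a fixed compact subset of one chart of $T$. Call a fraction *logarithmic* if the linear forms $\ell_1,\dots,\ell_m$ are linearly independent. The $\ell_k$ are then part of a coordinate system, so a logarithmic fraction is absolutely integrable.

The *regularized integral* of [LZ1] is defined, for each $\tau$, by discarding a $\partial$-exact part of the integrand and integrating the logarithmic remainder. We denote it by $I$, whatever the number of variables. It is linear over functions of $\tau$, and we use only its two defining properties:

- **(I1)** $I(F)=\int_T F\,du\,dv$ if $F$ is a logarithmic fraction.
- **(I2)** $I(\partial_jG)=0$ for all $G\in\mathcal M_n$ and all $j$.

Equivalently, $I$ is the iterated Cauchy principal value. The Appendix recalls why.

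For a function $F$ that is defined near $\Delta_{ab}$ and locally of the form (1), set
$$R_{ab}F=\operatorname{Res}_{z_a=z_b}F=\lim_{\varepsilon\to0}\frac1{2\pi i}\oint_{|z_{ab}|=\varepsilon}F\,dz_a ,$$
with the other variables fixed and distinct.

Finally, let $\mathcal J_n$ consist of the elements of $\mathcal M_n$ that are rational in $\wp(z_{ab})$, $\wp'(z_{ab})$ and the Eisenstein series $E_4,E_6$. The ring of *almost-elliptic functions* is $\widehat{\mathcal J}_n=\mathcal J_n[\widehat Z_{ab},\widehat E_2]\subset\mathcal M_n$, where
$$\widehat Z_{ab}=\zeta(z_{ab})-\frac{\pi^2}{3}E_2\,z_{ab}+A_{ab},\qquad A_{ab}=Y(\bar z_{ab}-z_{ab}),\qquad \widehat E_2=E_2+\frac{3}{\pi^2}Y .$$
Its elements are polynomials in $Y$ and the $A_{ab}$ with meromorphic coefficients. The operator $\partial_Y$ differentiates in $Y$, holding the $A_{ab}$ and the coefficients fixed.

**Theorem 1** (Li–Zhou [LZ2, Theorem 3.1]). *For $n\ge2$ and $\Psi\in\widehat{\mathcal J}_n$,*
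$$\partial_Y I(\Psi)=I(\partial_Y\Psi)-\sum_{a<b}I\big(R_{ab}(z_{ab}\Psi)\big).$$

The left side makes sense because $I(\Psi)$ is a polynomial in $Y$ with holomorphic coefficients. We also prove this, in Proposition 5.

### 1.2 Earlier work

The residue terms are the contact terms studied in physics by Dijkgraaf [D]. Li [L] proved an anomaly equation for graph integrals regularized by the heat kernel. Oberdieck and Pixton [OP, Theorem 7] proved one for averaged $A$-cycle integrals. Through the comparison theorem [LZ1, Theorem 3.4], their equation corresponds to the case of Theorem 1 in which $\Psi$ is meromorphic in $z$.

To my knowledge, the only previous proof of the full statement is that of [LZ2], together with a variant sketched in its appendix. Starting from the Stokes and Fubini theorems of [LZ1], it has five steps:

1. a residue formula for a single integration, using primitives in $\widehat Z$ (Lemma 2.6 there);
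2. stability of almost-elliptic functions under integration, using the addition formula for $\zeta$ (Lemma 2.8);
3. an anomaly equation for a single integration (Lemma 3.2);
4. commutation relations for iterated residues (Lemma 3.3);
5. an induction on $n$ that moves residues past integrals.

Later papers give cohomological descriptions of $I$ [Z], deduce a graph version from Theorem 1 [Ya], and prove Dijkgraaf's master equation [GLT].

### 1.3 What is new

We use none of these five steps. Consider the vector field
$$L=-\frac{2\pi i}{Y^2}\,\frac{\partial}{\partial\bar\tau}\bigg|_{u,v\ \text{fixed}} .$$

**Theorem 2.** *For every $n\ge1$ and every $F\in\mathcal M_n$, the function $I(F)$ is smooth on $\mathbb H$, and*
$$L\,I(F)=I(LF)-\sum_{a<b}I\big(R_{ab}(z_{ab}F)\big). \tag{2}$$

Theorem 1 is a special case. Indeed, $L$ is a derivation with $LY=1$. It kills every meromorphic function of $(z,\tau)$, because $z_j=u_j+\tau v_j$ is holomorphic in $\tau$. It also kills $A_{ab}=2\pi i(v_a-v_b)$. So $L$ agrees with $\partial_Y$ on both sides of Theorem 1.

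The new idea is to check (2) separately on the two kinds of integrand in (I1) and (I2). This gives the short proof in Section 2 and the extension from $\widehat{\mathcal J}_n$ to $\mathcal M_n$. Section 3 adds a short proof of the averaging formula of [LZ1], and hence of the closed formula [LZ2, Theorem 3.7].

Two ingredients are known. The $\bar\tau$-derivative at fixed real coordinates appears in [L, §5], where it is followed by heat kernel asymptotics. The decomposition in Lemma 3 is due to [LZ1] for fixed $\tau$. We prove it with parameters, by the classical use of Euler's identity to lower the order of a pole.

## 2. Proof of Theorem 2

The statement is local in $\tau$, so we let $\tau$ range over a small disc.

**Lemma 3.** *Every $F\in\mathcal M_n$ is a finite sum of logarithmic fractions and derivatives $\partial_jG$ with $G\in\mathcal M_n$.*

*Proof.* By a partition of unity on $T$, we may assume that $F=\phi/p$ is a fraction, with $p=\ell_1\cdots\ell_m$. Number the factors so that $\ell_1,\dots,\ell_r$ is a basis of their span. If $r=m$, then $F$ is logarithmic.

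Otherwise, choose constant linear combinations $\xi_1,\dots,\xi_r$ of the $\partial_j$ with $\xi_k\ell_l=\delta_{kl}$ for $k,l\le r$. Euler's identity $\sum_k\ell_k\,\xi_kp=mp$ gives
$$(m-r)F=\sum_{k=1}^r\frac{\xi_k\phi}{p/\ell_k}-\sum_{k=1}^r\xi_k(\ell_kF).$$
The second sum consists of derivatives. The fractions in the first sum have only $m-1$ factors in the denominator, so we conclude by induction on $m$. ∎

We record two elementary identities.

**A commutator.** Put $D_j=\frac1{2\pi i}(\partial_{v_j}-\tau\partial_{u_j})$. The chain rule gives
$$\partial/\partial\bar z_j=YD_j,\qquad \partial_j=\partial_{u_j}-YD_j. \tag{3}$$
Since $L$ commutes with $\partial_{u_j}$ and $D_j$, and $LY=1$,
$$L\,\partial_j=\partial_jL-D_j. \tag{4}$$
Both $L$ and $D_j$ kill every $z_{ab}$, so they act only on the numerator in (1). In particular they preserve logarithmic fractions.

**Residues of derivatives.** If $g$ has no pole along $\Delta_{ab}$, Taylor expansion in $z_{ab}$ and $\bar z_{ab}$ gives
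$$R_{ab}\Big(\frac{g}{z_{ab}^{N+1}}\Big)=\frac1{N!}\,\partial_a^Ng\,\Big|_{z_a=z_b}. \tag{5}$$
This formula shows that $R_{ab}$ takes values in $\mathcal M_{n-1}$, that $R_{ab}\partial_a=0$, and that $R_{ab}\partial_j=\partial_jR_{ab}$ for $j\ne a$. (For $j=b$, both sides give $\frac1{N!}(\partial_a+\partial_b)\partial_a^Ng|_{z_a=z_b}$.) By (I2), the functional $\rho_{ab}=I\circ R_{ab}$ therefore satisfies
$$\rho_{ab}\circ\partial_j=0\qquad\text{for all }j. \tag{6}$$

**Lemma 4** (Stokes' formula). *For $G\in\mathcal M_n$,*
$$I(D_jG)=\sum_{a<b}(\partial_jz_{ab})\,\rho_{ab}(G),\qquad\text{where }\ \partial_jz_{ab}=\delta_{ja}-\delta_{jb}.$$

*Proof.* Both sides vanish if $G$ is a derivative $\partial_kH$, by (I2), (6) and $D_j\partial_k=\partial_kD_j$. By Lemma 3 we may thus assume that $G$ is a logarithmic fraction.

Fix the variables other than $z_j$ at distinct points. On $E_\tau$ we have $D_jG\,du_j\wedge dv_j=-\frac1{2\pi i}\,d(G\,dz_j)$. The ordinary Stokes theorem, applied outside shrinking discs around the poles, gives
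$$\int_{E_\tau}D_jG\,du_j\,dv_j=\sum_{b\ne j}R_{jb}G .$$
The poles are simple, so $R_{jb}G=-R_{bj}G$ as functions on $\Delta_{jb}$. Each $R_{jb}G$ is zero or a logarithmic fraction: if one $\ell_k$ equals $\pm z_{jb}$, the others remain independent on $z_{jb}=0$. Now integrate over the remaining variables and apply (I1). ∎

**Proof of Theorem 2.** By Lemma 3 and linearity, there are two cases.

*Case 1: $F=\partial_jG$.* Then $I(F)=0$, so we must show that the right side of (2) vanishes. We have
$$I(LF)=-I(D_jG)=-\sum_{a<b}\rho_{ab}\big((\partial_jz_{ab})\,G\big)=\sum_{a<b}\rho_{ab}(z_{ab}\,\partial_jG),$$
as required. The first equality is (4) with (I2), the second is Lemma 4, and the third is (6) applied to $z_{ab}G$.

*Case 2: $F$ is a logarithmic fraction.* Then $z_{ab}F$ has no pole along $\Delta_{ab}$, so all residues in (2) vanish. By (I1), the claim becomes
$$L\int_TF\,du\,dv=\int_TLF\,du\,dv .$$
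Write $\ell_k=s_k+\tau t_k$. The real linear forms $s_k,t_k$ are part of a coordinate system independent of $\tau$. We have $\partial_\tau\ell_k=t_k$, and $|\ell_k|\ge c\,(|s_k|+|t_k|)$ with $c>0$ locally uniform in $\tau$. Hence $F$ and each of its derivatives in $\tau,\bar\tau$ are bounded by constant multiples of
$$\prod_k(|s_k|+|t_k|)^{-1},$$
which is locally integrable. So the integral is smooth in $\tau$, and we may differentiate under the integral sign. ∎

## 3. Polynomiality and $A$-cycle integrals

Let $\mathcal K_n$ be the kernel of $L$ on $\mathcal M_n$. It contains $\mathcal J_n$, $E_2$ and the $\widehat Z_{ab}$, so $\widehat{\mathcal J}_n\subset\mathcal K_n[Y]$. Because $LY=1$, a function has at most one expansion as a polynomial in $Y$ with coefficients killed by $L$.

**Proposition 5.** *Let $F=\sum_kY^kF_k$ be a finite sum with $F_k\in\mathcal K_n$. Then $I(F)$ is a polynomial in $Y$ with coefficients holomorphic on $\mathbb H$. Its constant term is*
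$$\int_{[0,1]^n}\Big(\int_{[0,1]^n}F_0\,du\Big)\,dv .$$

*Proof.* Run the proof of Lemma 3 on $F$, using a common denominator for the $F_k$ in each chart. Every numerator that occurs is a polynomial in $Y$ with smooth coefficients killed by $L$. This holds at the start because the partition of unity is independent of $\tau$, and it persists by (3). Collecting powers of $Y$, we get
$$F=\sum_kY^k\alpha_k+\sum_{j,k}Y^k(\partial_{u_j}-YD_j)\,G_{jk}, \tag{7}$$
where $\alpha_k$ and $G_{jk}$ are killed by $L$, and each $\alpha_k$ is a sum of logarithmic fractions.

Thus $I(F)=\sum_kY^k\int_T\alpha_k\,du\,dv$, and the coefficients are holomorphic by Case 2 above. These expansions are local in $\tau$, but they glue by uniqueness. The degree is globally bounded by the identity theorem.

Comparing constant terms in (7) gives $F_0=\alpha_0+\sum_j\partial_{u_j}G_{j0}$. When the $v_j$ are distinct modulo $1$, all these functions are smooth and periodic in $u$. Hence $\int F_0\,du=\int\alpha_0\,du$ for almost all $v$. Integrating over $v$ finishes the proof. ∎

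Now let $\Phi\in\mathcal M_n$ be meromorphic in $(z,\tau)$, for example $\Phi\in\mathcal J_n$. For distinct heights $v_j\in(0,1)$, the integral $\int\Phi\,du$ is an *ordered $A$-cycle integral*: each $z_j$ runs from $v_j\tau$ to $v_j\tau+1$. By Cauchy's theorem it depends only on the order of the heights. Let $\operatorname{Av}(\Phi)$ be its average over the $n!$ orders.

Put $S\Phi=\sum_{a\ne b}R_{ab}(z_{ab}\Phi)$. When we apply $S$ or $I$ to such a sum, each summand is treated as a function of its remaining variables.

**Corollary 6** ([LZ1, Theorem 3.4(2)] and [LZ2, Theorem 3.7]). *The constant term of $I(\Phi)$ is $\operatorname{Av}(\Phi)$, and*
$$I(\Phi)=\operatorname{Av}(\Phi)-\sum_{k=1}^{n-1}\frac{Y^k}{2^k\,k!}\,I(S^k\Phi).$$

*Proof.* Each order of the heights occupies volume $1/n!$ in $[0,1]^n$, so the first claim follows from Proposition 5.

Average (2) with the same equation for the reversed numbering of the variables. Since $L\Phi=0$, this gives $L\,I(\Phi)=-\frac12I(S\Phi)$. By (5), the summands of $S\Phi$ are again meromorphic. Hence $L^kI(\Phi)=(-\frac12)^kI(S^k\Phi)$, which vanishes for $k\ge n$. Now apply Taylor's formula
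$$Q(0)=\sum_{k\ge0}\frac{(-Y)^k}{k!}\,Q^{(k)}(Y)$$
to the polynomial $Q(Y)=I(\Phi)$. ∎

## Appendix. Existence of the regularized integral

The existence of $I$ is established in [LZ1] and is presupposed by Theorem 1. We recall the construction so that nothing above depends on an outside result.

For $F\in\mathcal M_n$ and distinct $z_2,\dots,z_n$, put
$$PF=\lim_{\varepsilon\to0}\int_{\{|z_{1b}|>\varepsilon\ \text{for all }b>1\}}F\,du_1\,dv_1 .$$
We claim that the limit exists and lies in $\mathcal M_{n-1}$, that $P\partial_1=0$, and that $P\partial_j=\partial_jP$ for $j>1$.

By Stokes' theorem, $P\partial_1G$ is a limit of linear combinations of integrals $\oint_{|w|=\varepsilon}g\,w^{-m}\,d\bar w$ with $g$ smooth. The Taylor monomials of $g$ of degree less than $m$ integrate to zero, and the remainder contributes $O(\varepsilon)$. So $P\partial_1=0$, and all the claims hold for $F\in\partial_1\mathcal M_n$.

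Modulo $\partial_1\mathcal M_n$, partial fractions and integration by parts in $z_1$ reduce any fraction to terms $h\phi$ and $h\phi/z_{1b}$. Here $\phi$ is smooth and supported in a chart, and $h$ is a rational function of $z_2,\dots,z_n$ with poles only on diagonals. The claims are clear for $h\phi$. For $F=h\phi/z_{1b}$, the substitution $z_1=z_b+w$ gives
$$PF=\frac{h}{\operatorname{Im}\tau}\int_{\mathbb C}\phi(z_b+w,z_2,\dots,z_n;\tau)\,\frac{d^2w}{w}.$$
The integral is smooth in all parameters. Differentiating gives $\partial_jPF=P(\partial_j+\delta_{jb}\partial_1)F=P\partial_jF$, which proves the claims.

Iterating $P$ therefore yields a functional satisfying (I2). It satisfies (I1) by the ordinary Fubini theorem. By Lemma 3, these two properties determine the functional. So the iterated principal value, taken in any order, equals $I$.
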